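\documentclass{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cyc}{\mathrm{cyc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{The Complexity of Approximately Counting Eulerian Tours\\ with Forbidden Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the half-edges at each vertex of a graph are partitioned into
classes, and that a tour may not enter and leave a vertex through the same
class. Kotzig determined in 1968 when such an Eulerian tour exists. We give a
fully polynomial randomized approximation scheme for the number of these tours,
for all graphs and all partitions. The problem contains the counting of ordinary
Eulerian tours and of A-trails in $4$-regular maps, for which approximation
schemes were recently found by Chen and Liu. It also contains the counting of
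properly edge-colored Eulerian tours, and of tours compatible with a given
circuit decomposition. The algorithm runs a loop-erased random trail, and its
analysis needs no bound on a mixing time.

The same analysis limits the power of graph gadgets. We prove that the signature
$(\alpha,\beta,\gamma)$ of every gadget satisfies
$(\alpha-\gamma)(\beta-\gamma)\le\frac52\gamma^2$. This gives a conjecture of Ge
and \v{S}tefankovi\v{c} up to a constant factor. It also answers the question
behind that conjecture: graph gadgets cannot simulate a vertex of a $4$-regular
map, even approximately.
\end{abstract}

\section{Introduction}

Counting the Eulerian tours of an undirected graph ({\sc \#ET}) is
\#P-complete~\cite{BW}, and it remains so for $4$-regular planar
graphs~\cite{GS}. Whether it has a fully polynomial randomized approximation
scheme (FPRAS) was open for a long time (see~\cite{TV}). Ge and
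\v{S}tefankovi\v{c}~\cite{GS} reduced the question to counting A-trails in
$4$-regular maps. Chen and Liu~\cite[Corollaries C.7 and C.8]{CL} recently
answered it by encoding the weighted tours of a $4$-regular graph as common
bases of two matroids, for which there is now an FPRAS~\cite{CL,OAI}.

A-trails are an example of tours with forbidden transitions. If arbitrary
transitions can be forbidden, then even the existence of a tour is
NP-complete~\cite{BM}. The classical tractable case is due to Kotzig~\cite{K}:
the half-edges at each vertex are partitioned into classes, and transitions
inside a class are forbidden. A connected Eulerian graph then has a
\emph{compatible} Eulerian tour if and only if no class contains more than half
of the half-edges at its vertex. Suitable partitions give ordinary Eulerian
tours, A-trails in $4$-regular maps, tours of directed and bidirected graphs,
properly edge-colored tours (which arise in DNA physical mapping~\cite{P}), and
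tours which share no transition with a given circuit decomposition
(see~\cite{F}). We call the counting problem {\sc \#CET}. The results of Chen
and Liu cover $4$-regular graphs, and graphs with no forbidden transitions.
Gadgets extend them to some other cases, such as two classes at each vertex, but
we know of no such reduction for general partitions.

In this paper we show that {\sc \#CET} has an FPRAS, with no restriction on the
degrees or the classes (Section~\ref{sec:app}). The proof is self-contained. Its
main tool is a random trail which sometimes erases a closed piece of itself
(Section~\ref{sec:walk}). With the right erasure probabilities, the endpoint of
the trail has exactly the distribution needed for counting, and the trail gets
there in a linear expected number of steps. These probabilities exist because of
a sign property. If every circuit is given weight $-1$, then the compatible
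circuit decompositions of a connected graph have nonpositive total weight.

The sign property also bears on a second question of Ge and \v{S}tefankovi\v{c}.
They asked which connection patterns (signatures) can be produced by graph
gadgets with four half-edges. They found a region of achievable signatures,
proved that it is closed under gluing two gadgets along two edges, and
conjectured that it contains the signature of every gadget. In
Section~\ref{sec:gadget} we prove a constraint which holds for all gadgets. It
implies that the smallest entry of a signature is at least $0.387$ times the
middle entry, where the conjecture predicts about $0.56$. The exact conjecture
remains open.

Our trail is modeled on the loop-erased random walk~\cite{L} and on Wilson's
algorithm~\cite{W}, and for directed graphs it is the loop-erased walk. When no
transition is forbidden, the sign property is a known property of the Martin
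polynomial (see~\cite{LV}). The correlation inequality in
Section~\ref{sec:gadget} is derived by the usual argument for polymer models
with negative weights~\cite{Sh,SS}.

\section{Definitions and Terminology}\label{sec:def}

Graphs may have loops and parallel edges. Each edge consists of two half-edges,
and $E_v$ is the set of half-edges at the vertex $v$. Each $E_v$ is partitioned
into \emph{classes}. A \emph{transition} is a pair $\{i,j\}\subseteq E_v$. It is
\emph{allowed} if $i$ and $j$ lie in different classes. We put $w_{ij}=1$ in
this case and $w_{ij}=0$ otherwise. A \emph{pairing} of a set is a partition of
it into pairs. For $B\subseteq E_v$, let $h(B)$ be the number of pairings of $B$
into allowed transitions. Thus $h(\emptyset)=1$, and for $i\in B$,
\begin{equation}\label{eq:h}
h(B)=\sum_{j\in B-i}w_{ij}\,h(B-i-j).
\end{equation}

A \emph{network} is such a graph in which each vertex is either a
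\emph{terminal}, of degree one, or an \emph{inner vertex}, of positive even
degree. We write $V(H)$ for the set of inner vertices of a network $H$, and
$E_v(H)$ for its half-edges at $v$. A network is \emph{anchored} if each
component contains a terminal. It is \emph{feasible} if it is anchored and
$h(E_v)>0$ for each inner vertex $v$. Subgraphs have no isolated vertices. A
subgraph is \emph{even} if its inner vertices have even degree, and it is then a
network with the inherited classes.

A \emph{trail} is a walk which repeats no edge and uses only allowed
transitions. It is recorded as a sequence of half-edges, so a loop can be
traversed in two ways. A \emph{transition system} consists of an allowed pairing
at each inner vertex. It splits the edges into \emph{routes}, which join two
terminals, and closed \emph{circuits}. Its \emph{type} is the pairing of the
terminals given by the routes, and it is \emph{valid} if it has no circuit. We
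define the signed count
$$
J(H;\sigma)=\sum_{T}(-1)^{\text{number of circuits of }T},
$$
where $T$ ranges over the transition systems of $H$ of type $\sigma$. We write
$J(H)$ if $H$ has at most two terminals.

The problem {\sc \#CET} asks for the number of transition systems, in a network
without terminals, which consist of a single circuit. So tours which differ by a
cyclic shift or a reversal are identified. An FPRAS returns this number within a
factor ${\rm e}^{\pm\varepsilon}$, with probability at least $2/3$, in time
polynomial in the size of the input and $1/\varepsilon$.

Let $G$ be a feasible network and $V=V(G)$. Let $\mathbf T$ be a uniformly
random transition system of $G$. Its pairings at different vertices are
independent. For $S\subseteq V$ we put
$$
Z(S)=\Pr(\text{no circuit of $\mathbf T$ has all its vertices in $S$}).
$$
For an even subgraph $H$ we put
\begin{equation}\label{eq:omega}
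\omega(H)=\prod_{v\in V(H)}\frac{h(E_v\setminus E_v(H))}{h(E_v)}.
\end{equation}
This is the probability that $\mathbf T$ extends any given transition system of
$H$.

\section{The loop-erased trail}\label{sec:walk}

\subsection{Basic properties of a vertex}

In this subsection all half-edges belong to one vertex.

\begin{lemma}\label{lem:switch}
\begin{enumerate}
\item[(a)] If $\{i,j\}$ and $\{k,l\}$ are disjoint allowed transitions, then at
least one of the other two pairings of $\{i,j,k,l\}$ is allowed.
\item[(b)] If $|B|=2r$ and $h(B)>0$, then a uniformly random allowed pairing of
$B$ contains any given pair with probability at most $1/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\{\{i,k\},\{j,l\}\}$ is not allowed, say because $i$ and $k$
lie in one class. Neither $j$ nor $l$ lies in that class, so
$\{\{i,l\},\{j,k\}\}$ is allowed.

(b) Given an allowed pairing containing $\{i,j\}$, apply (a) to $\{i,j\}$ and
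each of the other $r-1$ pairs in turn. This gives $r-1$ different allowed
pairings without $\{i,j\}$, and each of them determines the original pairing.
\end{proof}

If a circuit and a route pass through a common vertex, then the switch in~(a)
merges them into one route. In an anchored network, if there is a circuit, then
some circuit meets a route. Hence every feasible network has a valid transition
system, which is Kotzig's theorem. In particular, $Z(S)\ge Z(V)>0$ for all $S$.

Let $\tau$ be a pairing, not necessarily allowed, of a nonempty set $A$. Define
$$
\mu(\tau)=-\sum_{\pi}(-1)^{\cyc(\pi,\tau)},
$$
where $\pi$ ranges over the allowed pairings of $A$, and $\cyc(\pi,\tau)$ is the
number of alternating cycles formed by $\pi$ and $\tau$ (a common pair counts as
a cycle). For a single pair $\{a,d\}$ the value is $w_{ad}$. For distinct
$a,d\notin A$, let $\tau+ad$ be $\tau$ with the pair $\{a,d\}$ added. For
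$j\in A$, let $\tau[j\to a]$ be $\tau$ with $j$ replaced by $a$. Splitting the
sum according to the partner of $d$ in $\pi$ gives
\begin{equation}\label{eq:mu}
\mu(\tau+ad)=\sum_{j\in A}w_{jd}\,\mu(\tau[j\to a])-w_{ad}\,\mu(\tau).
\end{equation}

\begin{lemma}\label{lem:mu}
The function $\mu$ is nonnegative.
\end{lemma}

\begin{proof}
We use induction on the number of pairs. The case of one pair is clear. Given a
pairing with at least two pairs, we choose how to write it as $\tau+ad$. Every
term of the sum over $j$ in~\eqref{eq:mu} is nonnegative by induction.

If some pair lies inside a class, let it be $\{a,d\}$. Then the negative term
vanishes. Otherwise, suppose that two of the half-edges lie in one class. Call
them $a$ and $j$, and let $d$ be the partner of $a$. Then $j\in A$,
$w_{jd}=w_{ad}$ and $\mu(\tau[j\to a])=\mu(\tau)$, so the term of $j$ cancels
the negative term. In the remaining case all the half-edges lie in different
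classes, and the term of any $j$ cancels it.
\end{proof}

We can therefore define the \emph{erasure probability}
\begin{equation}\label{eq:eta}
\eta(\tau,a,d)=\frac{w_{ad}\,\mu(\tau)}{w_{ad}\,\mu(\tau)+\mu(\tau+ad)}\in[0,1],
\end{equation}
where $0/0=0$. For example, if no transition is forbidden,
then~\eqref{eq:mu} gives $\eta(\tau,a,d)=1/|A|$.

Suppose that $\tau$ has $r$ pairs. A \emph{listing} of $\tau$ is a sequence
$(k_1,j_1),\dots,(k_r,j_r)$ obtained by ordering and orienting its pairs. Put
$j_0=a$ and $k_{r+1}=d$, and let $\tau_i$ consist of the first $i$ pairs. Define
$$
L(\tau,a,d)=\sum_{\text{listings}}\ \prod_{i=0}^{r}w_{j_ik_{i+1}}
\prod_{i=1}^{r-1}\bigl(1-\eta(\tau_i,a,k_{i+1})\bigr).
$$

\begin{lemma}\label{lem:L}
We have $L(\tau,a,d)=w_{ad}\,\mu(\tau)+\mu(\tau+ad)$. Consequently,
\begin{equation}\label{eq:split}
\eta(\tau,a,d)L(\tau,a,d)=w_{ad}\,\mu(\tau),\qquad
\bigl(1-\eta(\tau,a,d)\bigr)L(\tau,a,d)=\mu(\tau+ad).
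\end{equation}
\end{lemma}

\begin{proof}
We use induction on $r$. Consider the listings whose last pair is $(k,j)$, and
let $\tau'$ be $\tau$ without this pair. Their contribution is $w_{jd}$ times a
factor. The factor is $w_{ak}$ if $r=1$, and it is
$(1-\eta(\tau',a,k))L(\tau',a,k)=\mu(\tau'+ak)$ if $r>1$. In both cases it
equals $\mu(\tau[j\to a])$. Now sum over $j$ and use~\eqref{eq:mu}.
\end{proof}

\subsection{The trail has the correct endpoint distribution}

Consider edge-disjoint trails $W_1,\dots,W_k$ which start at terminals and are
traversed one after another. Suppose that one of them arrives at an inner vertex
$u$ which it has visited before. We call this arrival \emph{erasable} if the
part of the trail since its first visit to $u$ (including $u$) contains no vertex
which was visited before that first visit, either by this trail or by an earlier
one.

At an erasable arrival, let $a$ be the half-edge by which the trail first came to
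$u$. Since then the trail has made one or more excursions from $u$ back to $u$.
The \emph{return pairing} $\tau$ pairs the first and the last half-edge of each
excursion. If the trail now leaves $u$ by $d$, we charge the factor
$1-\eta(\tau,a,d)$. Let $\lambda(W_1,\dots,W_k)$ be the product of all the
factors charged.

Let $s$ be a terminal of a feasible network $G$. The \emph{loop-erased trail}
from $s$ is the following Markov chain. Its state is a trail $W$ starting at $s$,
and initially $W$ is the edge at $s$. The chain stops when $W$ arrives at a
terminal. Otherwise $W$ ends by arriving at an inner vertex $u$ through a
half-edge $j$, and we make the following step.
\begin{enumerate}
\item Let $F\subseteq E_u$ consist of the half-edges which are in no transition
of $W$, so that $j\in F$. Choose $d\in F-j$ with probability
$w_{jd}\,h(F-j-d)/h(F)$.
\item If the arrival is erasable, then with probability $\eta(\tau,a,d)$ cut $W$
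back to its first arrival at $u$.
\item If $W$ was not cut back, extend it by the edge containing $d$.
\end{enumerate}
By~\eqref{eq:h} the probabilities in the first item sum to one, and $h(F)$ is
always positive. We say that a state is \emph{created} when it is the initial
state or is reached by an extension.

\begin{theorem}\label{thm:walk}
Let $G$ be a feasible network with $m$ edges. For each half-edge $j$, the
expected number of creations of states which end by arriving through $j$ is
$$
\Pr(\text{the route of $\mathbf T$ from $s$ arrives through $j$}\mid
\mathbf T\text{ is valid}).
$$
In particular, the chain makes at most $2m$ steps in expectation, and its final
terminal is distributed as the other end of the route from $s$ in a uniformly
random valid transition system.
\end{theorem}

We prove the theorem after two lemmas. The first expresses signed counts as
nonnegative sums over trails. If $K$ is a connected network without terminals
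and $u\in V(K)$, let $K^u$ be the network obtained by replacing $u$ with one
terminal for each half-edge in $E_u(K)$. This network is anchored, and we
identify its terminals with $E_u(K)$.

\begin{lemma}\label{lem:trails}
\begin{enumerate}
\item[(a)] Let $H$ be an anchored network with terminals
$s_1,t_1,\dots,s_k,t_k$, and let $\sigma$ pair each $s_i$ with $t_i$. Then
$$
J(H;\sigma)=\sum\lambda(W_1,\dots,W_k),
$$
where the sum is over all sequences of trails, $W_i$ from $s_i$ to $t_i$, which
together use each edge of $H$ exactly once.
\item[(b)] Let $K$ be a connected even subgraph, without terminals, of some
network. Let $u\in V(K)$, let $a,d\in E_u\setminus E_u(K)$ be distinct, and let
$\tau$ be a pairing of $E_u(K)$. Suppose that a trail arrives at $u$ through $a$
and that no vertex of $K$ was visited before. Consider the continuations which
traverse exactly the edges of $K$, with return pairing $\tau$, and then leave by
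$d$. Weight each by the product of the factors charged to it, omitting the last
factor $1-\eta(\tau,a,d)$. Their total weight is $J(K^u;\tau)L(\tau,a,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (a) for $K^u$ implies (b) for $K$. A continuation consists of
a listing of $\tau$ and a sequence of excursions with the listed ends. The
excursions are trails which together use each edge of $K^u$ once. Every return to
$u$ is erasable, so the transitions and factors at $u$ contribute the term of
this listing in $L(\tau,a,d)$.

Now consider an erasable arrival at a vertex $x\ne u$. The part of the trail
since the first visit to $x$ avoids $u$, because $u$ was visited earlier. So this
part lies within one excursion. It follows that an arrival at $x$ is erasable in
the continuation if and only if it is erasable in the sequence of trails of
$K^u$, and the factors agree. By~(a), the sum over the excursions is
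$J(K^u;\tau)$ for every listing. This proves~(b).

We prove (a) by induction on the number of edges. For the empty network both
sides equal $1$. If $t_k$ is adjacent to $s_k$, we delete their edge. If it is
adjacent to another terminal, both sides vanish. So suppose that the edge of
$t_k$ meets an inner vertex $u$ in the half-edge $d$.

For $j\in E_u-d$, form $H_j$ by deleting this edge and moving the half-edge $j$
from $u$ to $t_k$. We discard $u$ if it becomes isolated. When $w_{jd}=1$, the
transition systems of $H$ containing $\{j,d\}$ correspond to those of $H_j$.
Likewise, the sequences of trails whose last transition is $\{j,d\}$ correspond
to the sequences of trails in $H_j$.

\begin{description}
\item[Case 1: every $H_j$ is anchored.]
The last arrival of $W_k$ at $u$ is never erasable. Indeed, suppose that it is,
and that the first arrival was through $a$. Since the trails use every edge, the
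part of $W_k$ between these two arrivals is a component of $H_a$ with no
terminal, a contradiction. Hence the last transition carries no factor, and by
induction both sides equal $\sum_j w_{jd}J(H_j;\sigma)$.

\item[Case 2: some $H_a$ has a component $K$ without terminals.]
Since $H$ is anchored, $u\in V(K)$. In $H$, the subgraph $K$ is attached to the
rest only by $a$ and $d$. Let $H'$ be $H_a$ with $K$ removed, which is anchored.
In every sequence of trails, $W_k$ arrives at $u$ through $a$, traverses all of
$K$, and leaves by $d$. What comes before is a sequence of trails of $H'$. By
induction, (b) and~\eqref{eq:split}, the sum over the sequences is
$$
J(H';\sigma)\sum_\tau J(K^u;\tau)\,\mu(\tau+ad).
$$
This is also $J(H;\sigma)$. A transition system of $H$ of type $\sigma$ consists
of one of $H'$ of type $\sigma$, one of $K^u$ of some type $\tau$, and an allowed
pairing $\pi$ of $E_u$. The number of its circuits through $u$ is
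$\cyc(\pi,\tau+ad)-1$.\qedhere
\end{description}
\end{proof}

Part (a) shows that $J(H;\sigma)\ge0$ for anchored $H$. For a nonempty connected
network $K$ without terminals, Lemma~\ref{lem:mu} now gives the sign property
\begin{equation}\label{eq:sign}
J(K)=-\sum_\tau J(K^u;\tau)\,\mu(\tau)\le0.
\end{equation}

The second lemma is inclusion--exclusion. For $u\in S\subseteq V$, let
$\mathcal K(S,u)$ be the set of connected even subgraphs $K$ of $G$ which have no
terminals and satisfy $u\in V(K)\subseteq S$. A \emph{$j$-piece} is a connected
network with exactly two terminals, one of them $s$, which is obtained from a
subgraph of $G$ by moving the half-edge $j$ to a terminal of its own. (If $j$ is
already at a terminal, nothing is moved.) We define its $\omega$
by~\eqref{eq:omega}.

\begin{lemma}\label{lem:expand}
For $u\in S\subseteq V$, for a half-edge $j$, and for a pairing $\sigma$ of the
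terminals of $G$,
\begin{align}
Z(S)&=Z(S-u)+\sum_{K\in\mathcal K(S,u)}\omega(K)J(K)Z(S\setminus V(K)),
\label{eq:exp1}\\
\Pr\left(\begin{gathered}\mathbf T\text{ is valid, and its route}\\[-2pt]
\text{from $s$ arrives through $j$}\end{gathered}\right)
&=\sum_{j\text{-pieces }H}\omega(H)J(H)Z(V\setminus V(H)),\label{eq:exp2}\\
\Pr(\mathbf T\text{ is valid of type }\sigma)
&=\sum_{H}\omega(H)J(H;\sigma)Z(V\setminus V(H)).\label{eq:exp3}
\end{align}
The last sum is over the anchored even subgraphs which contain all terminals.
\end{lemma}

\begin{proof}
The indicator that $\mathbf T$ has no circuit within $S$ equals
$\sum_C(-1)^{|C|}$, where $C$ ranges over the sets of circuits of $\mathbf T$
within $S$. Take expectations and group the sets $C$ by the union $U$ of their
edges. This gives
\begin{equation}\label{eq:exp0}
Z(S)=\sum_U\omega(U)J(U),
\end{equation}
where $U$ ranges over the even subgraphs without terminals such that
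$V(U)\subseteq S$. Both $\omega$ and $J$ are multiplicative over components.
Separating the component of $u$ gives~\eqref{eq:exp1}.

For~\eqref{eq:exp3}, take $S=V$ and group by the union of $C$ and the routes. Let
$H$ consist of the components of this union which contain terminals. The other
components form an arbitrary even subgraph without terminals on
$V\setminus V(H)$, and we sum over it using~\eqref{eq:exp0}.

For~\eqref{eq:exp2}, do the same with the initial segment of the route from $s$
up to the arrival through $j$, after moving $j$ to a terminal. A subgraph on
$V\setminus V(H)$ cannot use the edge of $j$, because the other end of this edge
is $s$ or lies in $V(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
A state $W$ which ends by arriving through $j$ defines a $j$-piece $H(W)$. The
inner vertices of $H(W)$ are those at which $W$ has a transition. At each vertex
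the probabilities in item~1 telescope, so their product along $W$ is
$\omega(H(W))$. This remains true if one of them is zero.

A \emph{round at $W$} begins when the state is $W$, and ends when the state is
next not a proper extension of $W$, or when the chain stops. Let $f(W)$ be the
probability that a round at $W$ ends by returning to $W$. By the Markov property,
each creation of $W$ is followed by $R(W)=1/(1-f(W))$ consecutive rounds at $W$
in expectation.

\begin{claim}
If $W$ ends at an inner vertex $u$ and $S=V\setminus V(H(W))$, then
$R(W)=Z(S\setminus\{u\})/Z(S)$.
\end{claim}

\begin{proof}[Proof of Claim]
An erasure always returns to a first arrival. So if $u\notin S$, then $f(W)=0$
and the claim holds. For $u\in S$ we use induction on $|S|$. Let $a$ be the last
half-edge of $W$.

The chain can return to $W$ only from a state $W'$ which extends $W$ by a closed
trail from $u$ to $u$ within $S$. The edges of this closed trail form some
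$K\in\mathcal K(S,u)$. We have $a\notin E_u(K)$, since the other end of its edge
is outside $S$. By induction, the product of $R$ over the states after $W$, up to
and including $W'$, telescopes to $Z(S\setminus V(K))/Z(S-u)$.

Fix $K$, a pairing $\tau$ of $E_u(K)$, and $d$, and put $B=E_u(K)\cup\{a,d\}$.
Consider the steps in one round at $W$ which start from such a state $W'$, with
edges $K$ and return pairing $\tau$, and which choose $d$. By
Lemma~\ref{lem:trails}(b), their expected number is
\begin{equation}\label{eq:round}
\left[\,\prod_{x\in V(K)-u}\frac{h(E_x\setminus E_x(K))}{h(E_x)}\cdot
J(K^u;\tau)\,\frac{Z(S\setminus V(K))}{Z(S-u)}\right]
L(\tau,a,d)\,\frac{h(E_u\setminus B)}{h(E_u)}.
\end{equation}
To obtain $f(W)$, we multiply by $\eta(\tau,a,d)$ and sum. By~\eqref{eq:split}
and~\eqref{eq:sign}, the sum over $\tau$ of $J(K^u;\tau)\,\eta L$ is
$-w_{ad}J(K)$. By~\eqref{eq:h}, the sum over $d$ of $w_{ad}\,h(E_u\setminus B)$
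is $h(E_u\setminus E_u(K))$. Therefore, by~\eqref{eq:exp1},
$$
f(W)=-\sum_{K\in\mathcal K(S,u)}\omega(K)J(K)\frac{Z(S\setminus V(K))}{Z(S-u)}
=1-\frac{Z(S)}{Z(S-u)}.
$$
This proves the claim.
\end{proof}

Multiply the extension probabilities and the values of $R$ along a trail $W$. The
expected number of creations of $W$ is then
$$
\omega(H)\,\lambda(W)\,\frac{Z(V\setminus V(H))}{Z(V)},\qquad H=H(W).
$$
By Lemma~\ref{lem:trails}(a), the sum of $\lambda(W)$ over the trails with a
given $j$-piece $H$ is $J(H)$. Equation~\eqref{eq:exp2} now gives the first
assertion.

Summing over $j$, the expected number of creations is the expected length of a
route, which is at most $m$. Every erasure shortens the trail, so there are fewer
erasures than creations. Hence the chain makes at most $2m$ steps in expectation.
Taking $j$ at a terminal gives the distribution of the final terminal.
\end{proof}

\section{The complexity of approximate counting}\label{sec:app}

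\begin{theorem}\label{thm:fpras}
There is an FPRAS for {\sc \#CET} in general graphs.
\end{theorem}

We first show how to run the loop-erased trail in polynomial time. The numbers
$h(B)$ are easy to compute. Suppose that $|B|=2r$ and that the classes meet $B$
in sets of sizes $b_1,b_2,\dots$. Inclusion--exclusion over the forbidden pairs
gives
$$
h(B)=\sum_{i=0}^r(-1)^i(2r-2i-1)!!\;[z^i]\prod_c\sum_{l\ge0}
\binom{b_c}{2l}(2l-1)!!\,z^l.
$$
By~\eqref{eq:h}, we can also sample a uniform allowed pairing of $B$.

The difficulty is $\mu(\tau)$. At a vertex of large degree it is a signed sum with
exponentially many terms, and it may be small compared with their number. We show
that additive estimates are enough, because the chain rarely meets the pairings
for which they are poor.

\begin{lemma}\label{lem:run}
There is an algorithm which, given a feasible network, a terminal $s$ and
$\delta\in(0,1)$, samples the other end of the route from $s$ in a uniformly
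random valid transition system, up to total variation distance $\delta$. It runs
in time polynomial in the size of the network and $1/\delta$.
\end{lemma}

\begin{proof}
Let $m$ be the number of edges and $\Delta$ the maximum degree. Consider an
erasable arrival with data $\tau,a,d$, and let $B$ consist of $a$, $d$ and the
half-edges of $\tau$. The transitions chosen at this vertex form an allowed
pairing of $B$, so $h(B)>0$. Put
$$
x=\frac{w_{ad}\,\mu(\tau)}{h(B)},\qquad y=\frac{\mu(\tau+ad)}{h(B)}.
$$
Then $\eta=x/(x+y)$, and $x+y=L(\tau,a,d)/h(B)$ by Lemma~\ref{lem:L}.
By~\eqref{eq:round}, $x+y>0$ for all data which occur with positive probability.

Let $\pi$ be a uniform allowed pairing of $B$, and let
$\xi=(-1)^{\cyc(\pi,\tau+ad)-1}$. Then $y=\E\xi$ and
$x=-\E[\xi\mathbf 1_{\{a,d\}\in\pi}]$. Estimate both by averages of $N$ samples,
and replace negative estimates by $0$. Each of the estimates $\hat x,\hat y$ has
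expected absolute error at most $N^{-1/2}$. The algorithm erases with probability
$\hat\eta=\hat x/(\hat x+\hat y)$. Since $\hat\eta\hat y=(1-\hat\eta)\hat x$, we
have $(x+y)(\hat\eta-\eta)=\hat\eta(y-\hat y)-(1-\hat\eta)(x-\hat x)$, and so
$$
\E|\hat\eta-\eta|\le\frac{2}{\sqrt N\,(x+y)}.
$$
Couple the algorithm with the exact chain step by step. The probability that they
ever differ is at most $2N^{-1/2}\,\E X$, where $X$ is the sum of $1/(x+y)$ over
the steps of the exact chain at erasable arrivals.

\begin{claim}
$\E X\le2m\Delta^2$.
\end{claim}

\begin{proof}[Proof of Claim]
Assign each such step to the current round at the state $W$ to which it could cut
back. Every round starts with its own step of the chain, so the expected number
of rounds is at most $2m$. It suffices to show that one round at $W$ contributes
at most $\Delta^2$ in expectation. Let $u$, $a$ and $S$ be as
in~\eqref{eq:round}, and let $|E_u|=2r$.

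Condition $\mathbf T$ on having no circuit within $S-u$. Let $\vartheta$ be the
set of pairs $\{k,j\}\subseteq E_u$ such that the trail which leaves by $k$ and
follows $\mathbf T$ returns through $j$, visiting only vertices of $S-u$ on the
way. These pairs are disjoint and avoid $a$. Apply the proof of
Lemma~\ref{lem:expand} to the excursions specified by $\tau$ and the circuits
within $S-u$. It shows that the bracket in~\eqref{eq:round}, summed over all $K$
for which $\tau$ is a pairing of $E_u(K)$, equals $\Pr(\tau\subseteq\vartheta)$.
Hence the expected contribution of the round is at most
$$
\sum_{\tau,d}\Pr(\tau\subseteq\vartheta)\,\frac{h(B)\,h(E_u\setminus B)}{h(E_u)}.
$$

Let $\pi$ now be a uniform allowed pairing of $E_u$, independent of $\vartheta$.
The sum above is the expected number of pairs $(\tau,d)$ such that
$\tau\subseteq\vartheta$ and $B$ is a union of pairs of $\pi$. Such a set $B$
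consists of some alternating cycles of $\vartheta\cup\pi$, together with an
initial segment, ending at $d$, of the alternating path which starts at $a$. So
there are at most $r2^c$ such pairs $(\tau,d)$, where $c$ is the number of
alternating cycles.

Fix $\vartheta$ and expose $\pi$ one pair at a time. When $2i$ half-edges remain,
the next half-edge has at most one partner which closes a cycle. By
Lemma~\ref{lem:switch}(b), that partner is chosen with probability at most $1/i$.
Thus $\E2^c\le\prod_{i=1}^r(1+1/i)=r+1$, and $r(r+1)\le\Delta^2$.
\end{proof}

Take $N=\lceil(12m\Delta^2/\delta)^2\rceil$, so that the coupling fails with
probability at most $\delta/3$. Stop with an arbitrary answer after
$\lceil6m/\delta\rceil$ steps. By Theorem~\ref{thm:walk} and Markov's inequality,
the exact chain runs longer with probability at most $\delta/3$. The remaining
$\delta/3$ covers the simulation of rational probabilities by fair bits.
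\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
Let $G$ have edges $e_1,\dots,e_m$ and maximum degree $\Delta$, and let
$0<\varepsilon\le1$. If $G$ is disconnected or some $h(E_v)$ is zero, the answer
is $0$. Otherwise, let $G_i$ be obtained by cutting each of $e_1,\dots,e_i$ into
two edges which end at new terminals. For $i\ge1$ this is a feasible network, and
it has the same transition systems as $G$. Let $M_i$ be the number of those which
are valid in $G_i$. Then $M_1$ is the number of compatible Eulerian tours, and
$M_m=\prod_vh(E_v)$. Hence
$$
M_1=\prod_vh(E_v)\prod_{i=2}^mq_i,\qquad q_i=\frac{M_{i-1}}{M_i}.
$$
Here $q_i$ is the probability that, in a uniformly random valid transition system
of $G_i$, the two terminals made from $e_i$ are not joined by a route.

A system which is valid in $G_i$ but not in $G_{i-1}$ has exactly one circuit in
$G_{i-1}$. One switch from Lemma~\ref{lem:switch}(a) merges this circuit with a
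route and makes the system valid in $G_{i-1}$. If $2r_v$ is the degree of $v$,
then each system can be obtained by one switch from at most
$\sum_vr_v(r_v-1)<m\Delta$ others. Therefore $q_i\ge q:=1/(m\Delta)$.

Put $\delta=\varepsilon q/(8m)$. For each $i$, run the algorithm of
Lemma~\ref{lem:run} on $G_i$, from one of the terminals made from $e_i$,
independently $\lceil\delta^{-2}\ln(6m)\rceil$ times. Let $\hat q_i$ be the
fraction of the runs which do not end at the other one. By Hoeffding's inequality,
with probability at least $2/3$ we have
$|\hat q_i-q_i|\le2\delta\le\varepsilon q_i/(4m)$ for all $i$. In that case
$\prod_vh(E_v)\prod_i\hat q_i$ is within a factor ${\rm e}^{\pm\varepsilon}$ of
$M_1$.
\end{proof}

Fixing an allowed transition amounts to splitting it off as a vertex of degree
two, which gives another instance of {\sc \#CET}. The reduction of Jerrum, Valiant
and Vazirani~\cite{JVV} therefore also yields a polynomial-time almost uniform
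sampler for compatible Eulerian tours.

\section{The power of graph gadgets}\label{sec:gadget}

In this section no transition is forbidden. A \emph{gadget} is an anchored network
with four terminals $0,1,2,3$. Its inner vertices may have any even degrees, so the
$4$-regular graph gadgets of~\cite{GS} are included. The three types are
$$
\sigma_1=\{\{0,1\},\{2,3\}\},\quad\sigma_2=\{\{0,2\},\{1,3\}\},\quad
\sigma_3=\{\{0,3\},\{1,2\}\}.
$$
The \emph{signature} $(\alpha,\beta,\gamma)$ lists their probabilities in a
uniformly random valid transition system. Relabeling the terminals permutes its
entries arbitrarily. Ge and \v{S}tefankovi\v{c}~\cite[Conjecture~1]{GS} conjectured
that if $\alpha\ge\beta\ge\gamma$, then
\begin{equation}\label{eq:conj}
\gamma\ge\tfrac12(1-\beta)\bigl(1-\exp(2\beta/(\beta-1))\bigr).
\end{equation}
They wanted to know whether a gadget can approximate $(\frac12,\frac12,0)$, the
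signature of a vertex of a $4$-regular map.

\begin{theorem}\label{thm:gadget}
The signature of every gadget satisfies
$$
(\alpha-\gamma)(\beta-\gamma)\le\tfrac52\gamma^2.
$$
In particular, if $\alpha\ge\beta\ge\gamma$, then
$\gamma\ge\frac{\sqrt{10}-2}{3}\,\beta\ge0.387\beta$, and $(\frac12,\frac12,0)$ is
not a limit of signatures of gadgets.
\end{theorem}

The constant $\frac52$ cannot be replaced by any constant below $1$. Indeed, for
small $x>0$ the vector proportional to $(\cosh x,x{\rm e}^x,\sinh x)$ gives equality
in~\eqref{eq:conj} and is a limit of signatures of
gadgets~\cite[Theorem~6]{GS}. For this vector,
$(\alpha-\gamma)(\beta-\gamma)/\gamma^2\to1$ as $x\to0$.

We prove the theorem by splitting the sum~\eqref{eq:exp3} into its disconnected and
connected terms. The first lemma controls the disconnected terms.

\begin{lemma}\label{lem:submod}
For disjoint $X,Y\subseteq V$,
$$
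Z(V\setminus(X\cup Y))\,Z(V)\le Z(V\setminus X)\,Z(V\setminus Y).
$$
\end{lemma}

\begin{proof}
For $u\in S$, put $\rho(S,u)=Z(S-u)/Z(S)$. We show that $\rho(S,u)\le\rho(S',u)$
whenever $S\subseteq S'$, by induction on $|S'|$. By~\eqref{eq:exp1}
and~\eqref{eq:sign},
$$
\frac1{\rho(S,u)}=1-\sum_{K\in\mathcal K(S,u)}\omega(K)\,|J(K)|\,
\frac{Z(S\setminus V(K))}{Z(S-u)}.
$$
Removing the vertices of $V(K)-u$ one at a time writes the last quotient as a
product of values of $\rho$ on sets which do not contain $u$. By induction, this
product does not decrease when $S$ is replaced by $S'$. The sum also gains only
nonnegative terms. This proves the monotonicity.

Removing the vertices of $Y$ one at a time now gives
$Z(V\setminus(X\cup Y))/Z(V\setminus X)\le Z(V\setminus Y)/Z(V)$.
\end{proof}

The second lemma controls the connected terms. Let $\mathcal C$ be the convex cone
generated by $(2,1,1)$, $(1,2,1)$ and $(1,1,2)$. Every $(x,y,z)\in\mathcal C$ is
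nonnegative and satisfies $x+y\le3z$. For a gadget $H$, write
$\vec J(H)=(J(H;\sigma_1),J(H;\sigma_2),J(H;\sigma_3))$.

\begin{lemma}\label{lem:cone}
If $H$ is a connected gadget, then $\vec J(H)\in\mathcal C$.
\end{lemma}

\begin{proof}
Adding a loop at a vertex of degree $2r\ge2$ multiplies every signed count by
$2r-1$. This is because the loop either forms its own circuit or is inserted, in one
of two directions, into one of $r$ transitions. So we may assume that $H$ has no
loops.

We use induction on $|V(H)|$. If there is one inner vertex, then
$\vec J(H)=(1,1,1)\in\mathcal C$. Otherwise, let $\Gamma$ be the connected simple
graph underlying the subgraph induced by $V(H)$.

Suppose that some $v$ which is not a cut vertex of $\Gamma$ is adjacent to at most
one terminal. For each pairing at $v$, delete $v$ and join the paired edges. Each new
edge has an end in $\Gamma-v$, so the result is a connected gadget. The vector
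$\vec J(H)$ is the sum of the vectors of these gadgets, and we are done by induction.

In the remaining case every non-cut vertex is adjacent to at least two terminals, so
there are at most two non-cut vertices. The leaves of a spanning tree are not cut
vertices, so every spanning tree of $\Gamma$ is a path. Hence $\Gamma$ has maximum
degree at most two. It is not a cycle, so it is a path, with two terminals at each
end.

Let $v$ be an end of the path. By symmetry we may assume that its terminals are $0$
and $2$. It is joined to its neighbor $u$ by $2k$ edges, where $k\ge1$. Let $H'$ be
obtained by deleting $v$ and attaching $0$ and $2$ directly to $u$. Exchanging these
two terminals is a symmetry of $H'$, so $\vec J(H')=(x,y,x)$. This vector lies in
$\mathcal C$ by induction.

Of the pairings at $v$, there are $2k(2k-1)!!$ which attach both terminals to $u$ and
leave $k-1$ loops at $u$. The other $(2k-1)!!$ join $0$ to $2$ and leave $k$ loops at
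$u$. The degree of $u$ is the same in both cases, so removing $k-1$ loops gives the
same positive factor. In the first case we are left with $H'$. In the second case we
are left with an edge from $0$ to $2$, together with a copy of $H'$ whose terminals
$0$ and $2$ are joined into a loop. The signed count of that copy is $x-y+x$.
Therefore $\vec J(H)$ is a positive multiple of
$$
2k(x,y,x)+(0,2x-y,0)=(2k-1)(x,y,x)+x(1,2,1),
$$
which lies in $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Divide~\eqref{eq:exp3} by $Z(V)$. For $\sigma_1,\sigma_2,\sigma_3$ this expresses
$\alpha,\beta,\gamma$ as sums of nonnegative terms. Let $(x,y,z)$ be the total
contribution of the connected subgraphs $H$. By Lemma~\ref{lem:cone} it lies in
$\mathcal C$, and so
\begin{equation}\label{eq:xyz}
x+y\le3z\le3\gamma.
\end{equation}

A disconnected $H$ which contributes to $\alpha$ has two components: $H_1$ with
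terminals $0,1$, and $H_2$ with terminals $2,3$. By Lemma~\ref{lem:submod}, its
contribution is at most
$$
\omega(H_1)J(H_1)\frac{Z(V\setminus V(H_1))}{Z(V)}\cdot
\omega(H_2)J(H_2)\frac{Z(V\setminus V(H_2))}{Z(V)}.
$$
We drop the requirement that $H_1$ and $H_2$ be disjoint. By~\eqref{eq:exp2}, the sum
over $H_1$ is then the probability that $0$ is joined to $1$ in a uniformly random
valid transition system, which is $\alpha$. The same holds for $H_2$. Hence
$\alpha\le x+\alpha^2$, and in the same way $\beta\le y+\beta^2$. Together
with~\eqref{eq:xyz}, this gives
$$
\alpha(1-\alpha)+\beta(1-\beta)\le3\gamma.
$$
Since $\alpha+\beta+\gamma=1$, this can be written as
$\alpha(\beta+\gamma)+\beta(\alpha+\gamma)\le3\gamma(\alpha+\beta+\gamma)$, which
rearranges to $(\alpha-\gamma)(\beta-\gamma)\le\frac52\gamma^2$.

If $\alpha\ge\beta\ge\gamma$, it follows that $\beta-\gamma\le\sqrt{5/2}\,\gamma$,
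that is, $\gamma\ge\frac{\sqrt{10}-2}{3}\,\beta$.
\end{proof}

\end{document}
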